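\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{introcor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Can}{\mathfrak{C}}

\begin{document}

\title[A short construction of simple groups]{A short construction of simple groups separated by finiteness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E32; Secondary 20F65, 57M07}
\keywords{Simple group, finiteness properties, quasi-retract, Thompson's group, finite germ extension, Houghton group}

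\begin{abstract}
We give a short proof of the theorem of Skipper, Witzel and Zaremsky that simple groups of type $\F_{n-1}$ but not $\F_n$ exist for all $n\ge1$. Given a subgroup $G$ of Thompson's group $V$, we enlarge $V$ by allowing finitely many singular points, each labelled by an element of $G$. A chain rule for the labels shows that the new group has type $\F_m$ exactly when $G$ does, and it is virtually simple if $G$ has finite abelianization. The theorem follows by taking for $G$ a finite extension of a Houghton group.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The finiteness property $\F_n$ asks that a group have a classifying space with only finitely many cells in dimensions up to $n$. For $n=1$ and $n=2$ this amounts to finite generation and finite presentability. The purpose of this note is to give a short proof of the following result of Skipper, Witzel and Zaremsky \cite{SWZ}.

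\begin{mainthm}
For each $n\ge1$, some simple group has type $\F_{n-1}$ and fails to have type $\F_n$.
\end{mainthm}

As in \cite{SWZ}, the examples fail even the homological property $\FP_n$; Theorem~\ref{thm:precise} is the full statement. They are built as follows. Let $G$ be a subgroup of Thompson's group $V$. For $g\in G$, let $\hat g$ be the homeomorphism of the Cantor set that acts as $g$ on each of a sequence of disjoint cones converging to a point. We enlarge $V$ to a group $V[G]$ by allowing finitely many singularities modelled on the maps $\hat g$. An element of $V[G]$ thus carries finitely many non-trivial labels from $G$, and these satisfy a chain rule. Using all the labels, $V[G]$ acts on a product of copies of the universal cover of a classifying space for $G$, which passes finiteness properties from $G$ to $V[G]$. Reading the label at one point is a quasi-retraction, which passes them back.

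Since the examples contain $V$, we also recover the application given in \cite{SWZ}.

\begin{introcor}
The finitely presented simple groups that contain a free abelian group of infinite rank fall into infinitely many quasi-isometry classes.
\end{introcor}

We know of three earlier constructions for the Main Theorem. The original one \cite{SWZ} uses R\"over--Nekrashevych groups of self-similar $S$-arithmetic groups. Belk and Zaremsky \cite{BZ} use twisted Brin--Thompson groups built from Houghton groups. Llosa Isenrich, Schesler and Wu \cite{LSW} use R\"over--Nekrashevych groups again, starting from linear groups over $\mathbb{Q}$, and obtain finer homological results. In each case the positive finiteness properties come from a Stein--Farley type complex for the new group, with a connectivity estimate for its descending links. Our proof has no such step. It also needs no self-similar actions, no arithmetic groups and no general simplicity theorem. Besides textbook facts, it quotes only the simplicity of $V$, Alonso's theorem on quasi-retracts \cite{Alonso}, and three results from Brown's 1987 paper \cite{Brown}: his basic finiteness criterion, and the finiteness properties of $V$ and of the Houghton groups. We do not reprove the results of \cite{SWZ} about R\"over--Nekrashevych groups themselves.

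Several ideas are borrowed. The plan of transferring finiteness properties from an auxiliary group, with a quasi-retraction for the negative direction, is that of \cite{SWZ}; a quasi-retraction defined by a cocycle also appears in \cite{BZ}. The work closest to our construction is that of Belk, Hyde and Matucci \cite{BHM}. In their terminology $V[G]$ is a \emph{finite germ extension} of $V$, and its singularities are self-repeating like those of their group $V\!\mathcal{A}$. They prove general simplicity and positive finiteness theorems for such extensions, the latter by Morse theory on a restricted product of trees. Sections~\ref{sec:simple} and~\ref{sec:positive} give direct proofs in our special case and do not use those theorems. We follow \cite{BHM} in reducing to cells without singularities, but our complex is the one familiar from wreath products (compare \cite{BCK,KM}), which makes Morse theory unnecessary. What appears to be new is the choice of germs, and the observation that it reproduces the finiteness length of $G$ exactly.

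Section~\ref{sec:fin} states the tools we need on finiteness properties, and Section~\ref{sec:groups} introduces $V$ and $V[G]$. The next three sections, which can be read in any order, treat virtual simplicity (Section~\ref{sec:simple}), type $\F_{n-1}$ (Section~\ref{sec:positive}) and the failure of type $\F_n$ (Section~\ref{sec:negative}). Section~\ref{sec:houghton} supplies the groups $G$, and Section~\ref{sec:proof} concludes the proof and gives an example.

\section{Finiteness properties and quasi-retracts}\label{sec:fin}

Every group has type $\F_0$, and type $\F_\infty$ means type $\F_n$ for all $n$. Type $\F_n$ implies type $\FP_n$, and $\FP_1$ is equivalent to finite generation. For finitely presented groups, $\F_n$ and $\FP_n$ agree. A group and a subgroup of finite index share all of these properties. See \cite[Chapters~7 and~8]{Geo}.

\begin{theorem}[{\cite[Propositions~1.1 and~3.1]{Brown}}]\label{thm:brown}
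Let $m\ge1$, and let a group $H$ act on a contractible CW-complex by homeomorphisms that permute the cells. Suppose that the cells of dimension at most $m$ form finitely many orbits, and that their setwise stabilizers have type $\F_m$. Then $H$ has type $\F_m$.
\end{theorem}

Applied to the Bass--Serre tree, this shows that an ascending HNN extension of a group of type $\F_\infty$ has type $\F_\infty$.

\begin{definition}[Quasi-retract]
Let $H$ and $Q$ be finitely generated groups with word metrics. We call $Q$ a \emph{quasi-retract} of $H$ if there are Lipschitz maps $r\colon H\to Q$ and $\iota\colon Q\to H$ such that $r\circ\iota$ is at bounded distance from the identity.
\end{definition}

We use right-invariant word metrics. Inversion is an isometry to the left-invariant ones, so this choice is harmless.

\begin{theorem}[{\cite[Theorem~8]{Alonso}}]\label{thm:alonso}
For $n\ge2$, each of the properties $\F_n$ and $\FP_n$ passes to quasi-retracts. In particular, they are quasi-isometry invariants.
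\end{theorem}

\section{Thompson's group $V$ and the groups $V[G]$}\label{sec:groups}

Let $\N=\{0,1,2,\dots\}$ and let $\Can=\{0,1\}^{\N}$ be the Cantor set. The letters $u,v,w$ denote finite binary words, and $x$ ranges over $\Can$. The \emph{cone} of $u$ is $C(u)=\{ux\mid x\in\Can\}$. Let $S\subseteq\Can$ be the set of eventually zero sequences, that is, of points $u0^\infty$.

\subsection{Thompson's group $V$}

A \emph{prefix replacement} is a map $C(u)\to C(v)$, $ux\mapsto vx$. It takes points of $S$ to points of $S$, and points outside $S$ to points outside $S$. Call a map \emph{regular} at a point if it is a prefix replacement on some cone containing that point. \emph{Thompson's group} $V$ consists of the homeomorphisms of $\Can$ that are regular everywhere.

\begin{theorem}[{\cite[Section~6]{CFP}, \cite[Theorem~4.17]{Brown}}]\label{thm:V}
The group $V$ is infinite, simple and of type $\F_\infty$.
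\end{theorem}

Since a cone splits into two cones, a non-empty clopen set can be partitioned into any sufficiently large number of cones. Hence there is an everywhere regular homeomorphism between any two non-empty clopen sets. This gives the following.

\begin{observation}\label{obs:V}\leavevmode
\begin{enumerate}
\item[(a)] For each non-empty clopen $U\subseteq\Can$, some homeomorphism $U\to\Can$ takes $U\cap S$ onto $S$ and conjugates the group of elements of $V$ supported in $U$ onto $V$.
\item[(b)] Let $C(u_1),\dots,C(u_k)$ and $C(v_1),\dots,C(v_k)$ be two families of pairwise disjoint cones, neither of which covers $\Can$. Then some element of $V$ sends $u_ix$ to $v_ix$ for all $i$ and $x$. In particular, $V$ is transitive on $k$-tuples of distinct points of $S$.
\end{enumerate}
\end{observation}

The next lemma is known (see \cite[Appendix~A]{BHM}); we include the short proof.

\begin{lemma}[Point stabilizers]\label{lem:stab}
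For every finite $P\subseteq S$, the pointwise stabilizer $V_P$ of $P$ in $V$ has type $\F_\infty$.
\end{lemma}

\begin{proof}
We induct on $|P|$, starting from Theorem~\ref{thm:V}. Surround the points of $P\neq\emptyset$ by pairwise disjoint cones, one for each point, that do not cover $\Can$. We may assume that one of them is $C(u)$, around the point $p=u0^\infty\in P$. By Observation~\ref{obs:V}(b) there is $t\in V_P$ with $t(ux)=u0x$.

For $j\ge0$, let $B_j\le V_P$ be the subgroup fixing $C(u0^j)$ pointwise. Then $B_j\le B_{j+1}=tB_jt^{-1}$, and $B=\bigcup_jB_j$ is the normal subgroup of elements of $V_P$ that are trivial near $p$. Near $p$, any element of $V_P$ has the form $u0^ax\mapsto u0^bx$, so it agrees there with exactly one power of $t$, namely $t^{b-a}$. Thus $V_P=B\rtimes\langle t\rangle$ is an ascending HNN extension of $B_0$. Observation~\ref{obs:V}(a) for $U=\Can\setminus C(u)$ gives $B_0\cong V_{P'}$ with $|P'|=|P|-1$. So $B_0$ has type $\F_\infty$, and hence so does $V_P$.
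\end{proof}

\subsection{The groups $V[G]$}

Fix a subgroup $G\le V$. For $g\in G$ define a homeomorphism $\hat g$ of $\Can$ by
\[
\hat g(0^\infty)=0^\infty,\qquad \hat g(0^j1x)=0^j1\,g(x)\quad(j\ge0).
\]
The map $g\mapsto\hat g$ is an injective homomorphism. Because $g\in V$, the map $\hat g$ is regular at every point other than $0^\infty$. By construction,
\begin{equation}\label{eq:shift}
\hat g(0x)=0\,\hat g(x).
\end{equation}

\begin{definition}[Labels and ${V[G]}$]
A homeomorphism $f$ of $\Can$ has \emph{label} $g\in G$ at $p\in S$ if there are words $u,v$ such that
\begin{equation}\label{eq:label}
p=u0^\infty\qquad\text{and}\qquad f(ux)=v\,\hat g(x)\ \text{ for all }x.
\end{equation}
Let $V[G]$ be the set of homeomorphisms of $\Can$ that have a label at every point of $S$ and are regular at every point outside $S$.
\end{definition}

Having label $1$ at $p\in S$ is the same as being regular at $p$, so $V\subseteq V[G]$. For a word $u$ and $g\in G$, let $\iota_u(g)$ send $ux$ to $u\hat g(x)$ and fix all points outside $C(u)$. This map has label $g$ at $u0^\infty$ and is regular elsewhere, so it also lies in $V[G]$. Each $\iota_u$ is a homomorphism.

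\begin{lemma}[Calculus of labels]\label{lem:labels}
The set $V[G]$ is a group that preserves $S$. Each $f\in V[G]$ has a unique label $\lambda(f,p)$ at each $p\in S$, and the following hold.
\begin{enumerate}
\item[(a)] $\lambda(f'f,p)=\lambda(f',f(p))\,\lambda(f,p)$ for all $f,f'\in V[G]$ and $p\in S$.
\item[(b)] The function $\lambda(f,\cdot)\colon S\to G$ has finite support, and it is trivial if and only if $f\in V$.
\item[(c)] Every finitely supported function $S\to G$ equals $\lambda(f,\cdot)$ for some product $f$ of elements $\iota_u(g)$ with $u$ non-empty.
\item[(d)] The group $V[G]$ is generated by $V$ and the subgroups $\iota_u(G)$ with $u$ non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:shift} we may replace $(u,v)$ by $(u0,v0)$ in \eqref{eq:label}. So two labels of $f$ at $p$ can be expressed using the same $u$. They then use the same $v$, as $C(v)=f(C(u))$, and hence they coincide.

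In \eqref{eq:label} we have $f(p)=v0^\infty\in S$, while regularity keeps points outside $S$ outside $S$. Hence $f(S)=S$. It follows that products and inverses of elements of $V[G]$ are regular outside $S$. If \eqref{eq:label} holds, then $f^{-1}(vx)=u\hat g^{-1}(x)$, so $f^{-1}$ has label $g^{-1}$ at $f(p)$. Suppose also that $f'$ has label $h$ at $f(p)$. After appending zeros we can express this as $f'(vx)=w\hat h(x)$, with the same $v$ as in \eqref{eq:label}. Then $f'f(ux)=w\,\widehat{hg}(x)$. Thus $V[G]$ is a group and (a) holds.

If \eqref{eq:label} holds, then $f$ is regular on $C(u)\setminus\{p\}$. So every point of $\Can$ has a neighborhood containing at most one point where $f$ is not regular, and by compactness there are only finitely many such points. They are exactly the points with non-trivial label, which proves (b).

For (c), suppose that labels $g_1,\dots,g_k$ are prescribed at distinct points $p_1,\dots,p_k$. Write $p_i=u_i0^\infty$, with the $u_i$ non-empty and so long that the cones $C(u_i)$ are disjoint, and take $\iota_{u_1}(g_1)\cdots\iota_{u_k}(g_k)$. For (d), given $f\in V[G]$, use (b) and (c) to find such a product $f_0$ with the same labels as $f$. By (a) all labels of $ff_0^{-1}$ are trivial, so $ff_0^{-1}\in V$.
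\end{proof}

\section{Virtual simplicity}\label{sec:simple}

We begin with the classical double commutator argument (compare \cite{Epstein}). We write $[a,b]=aba^{-1}b^{-1}$.

\begin{lemma}\label{lem:contains_V}
A non-trivial subgroup $M\le V[G]$ that is normalized by $V$ contains $V$.
\end{lemma}

\begin{proof}
Take $1\ne f\in M$ and a cone $C$ with $f(C)\cap C=\emptyset$. By Observation~\ref{obs:V}(a) there are non-commuting $a,b\in V$ supported in $C$. The element $fa^{-1}f^{-1}$ is supported in $f(C)$, so it commutes with $a$ and $b$. Hence $[[a,f],b]=[a,b]\neq1$. The left side lies in $M$ and the right side in $V$. So $M\cap V$ is a non-trivial normal subgroup of the simple group $V$.
\end{proof}

\begin{theorem}[Simple commutator subgroup]\label{thm:simple}
The commutator subgroup $V[G]'$ is simple and contains $V$. The quotient $V[G]/V[G]'$ is a quotient of $G/G'$.
\end{theorem}

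\begin{proof}
Let $N$ be the normal closure of $V$ in $V[G]$, and let $M$ be a non-trivial normal subgroup of $N$. For every $f\in V[G]$, the group $f^{-1}Mf$ is non-trivial and normal in $N$, so it contains $V$ by Lemma~\ref{lem:contains_V}. Thus $M$ contains every conjugate of $V$, and $M=N$. This shows that $N$ is simple.

Let $\pi\colon V[G]\to V[G]/N$ be the projection. For non-empty words $u,v$, Observation~\ref{obs:V}(b) gives an element of $V$ sending $ux$ to $vx$, and it conjugates $\iota_u(g)$ to $\iota_v(g)$. Hence $\pi\circ\iota_u=\pi\circ\iota_v$. By Lemma~\ref{lem:labels}(d),
\[
V[G]/N=\pi(\iota_0(G))=\pi(\iota_1(G)).
\]
Since $\iota_0(G)$ and $\iota_1(G)$ commute with each other, $V[G]/N$ is an abelian quotient of $G$. In particular $V[G]'\le N$, and the reverse inclusion holds because $V$ is perfect.
\end{proof}

\section{Establishing type $\F_{n-1}$}\label{sec:positive}

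\begin{theorem}\label{thm:positive}
If $G\le V$ has type $\F_m$, then so does $V[G]$.
\end{theorem}

\begin{proof}
We may assume $m\ge1$. Choose a classifying space for $G$ with one vertex and finite $m$-skeleton, and let $Y$ be its universal cover. The group $G$ permutes the cells of $Y$ freely. Let $E$ be a set of representatives for the orbits of cells. It contains exactly one vertex $*$, and only finitely many cells of dimension at most $m$.

Let $X$ be the restricted product
\[
X=\{(y_p)_{p\in S}\in Y^S\mid y_p=*\text{ for all but finitely many }p\}.
\]
We give $X$ the CW-structure and weak topology whose cells are the products $e=\prod_pe_p$ of cells of $Y$ with almost all $e_p$ equal to $*$. It is the directed union of the contractible subcomplexes $Y^P$, for $P\subseteq S$ finite, so it is contractible. By Lemma~\ref{lem:labels}(a) and (b), the formula
\[
(f\cdot y)_{f(p)}=\lambda(f,p)\,y_p
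\]
defines an action of $V[G]$ on $X$ that permutes the cells. The subgroup $V$ acts by permuting the coordinates.

Call a cell $e$ \emph{reduced} if $e_p\in E$ for all $p$. Every orbit contains a reduced cell. Indeed, given $e$, let $g_p\in G$ be the element with $g_pe_p\in E$. Almost all $g_p$ are trivial, so by Lemma~\ref{lem:labels}(c) some $f$ has $\lambda(f,p)=g_p$ for all $p$, and then $f\cdot e$ is reduced. It remains to check the hypotheses of Theorem~\ref{thm:brown} on reduced cells. For such a cell put $P(e)=\{p\mid e_p\ne*\}$. As $*$ is the only vertex in $E$, we have $|P(e)|\le\dim e$.

\emph{Orbits.} Fix $P_0\subseteq S$ with $|P_0|=m$. By Observation~\ref{obs:V}(b), every reduced cell of dimension at most $m$ is a $V$-translate of a reduced cell $e$ with $P(e)\subseteq P_0$. There are only finitely many such $e$ of dimension at most $m$.

\emph{Stabilizers.} Suppose that $f$ stabilizes a reduced cell $e$. For each $p$, both $e_p$ and $\lambda(f,p)e_p=e_{f(p)}$ lie in $E$, so $\lambda(f,p)=1$ by freeness. Hence $f\in V$, and $f$ permutes the finite set $P(e)$. Conversely, $V_{P(e)}$ stabilizes $e$. So the stabilizer of $e$ contains $V_{P(e)}$ with finite index, and it has type $\F_\infty$ by Lemma~\ref{lem:stab}.
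\end{proof}

\section{Ruling out type $\F_n$}\label{sec:negative}

\begin{theorem}\label{thm:negative}
Let $G\le V$. If $V[G]$ is finitely generated, then $G$ is finitely generated and is a quasi-retract of $V[G]$. Consequently, for every $n\ge1$, if $V[G]$ has type $\F_n$ or $\FP_n$, then so does $G$.
\end{theorem}

\begin{proof}
Define $r\colon V[G]\to G$ by $r(f)=\lambda(f,0^\infty)$, and $\iota\colon G\to V[G]$ by $\iota(g)=\hat g$. Then $r\circ\iota$ is the identity. Let $A$ be a finite symmetric generating set of $V[G]$. By Lemma~\ref{lem:labels}(b), the set $L=\{\lambda(a,p)\mid a\in A,\ p\in S\}$ is finite. By Lemma~\ref{lem:labels}(a),
\[
r(af)=\lambda(a,f(0^\infty))\,r(f)\in L\,r(f)\qquad(a\in A,\ f\in V[G]).
\]
Since $r$ is onto and $r(1)=1$, it follows that $L$ generates $G$. The same formula shows that $r$ is $1$-Lipschitz for the word metrics given by $A$ and $L$. The map $\iota$ is Lipschitz because it is a homomorphism. This proves the first assertion, which includes the case $n=1$ of the second. For $n\ge2$ apply Theorem~\ref{thm:alonso}.
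\end{proof}

\section{Subgroups of $V$ separated by finiteness properties}\label{sec:houghton}

Let $n\ge1$. The \emph{Houghton group} $H_n$ consists of the permutations $h$ of $\Z/n\Z\times\N$ for which there are integers $t_i$, $i\in\Z/n\Z$, with $h(i,j)=(i,j+t_i)$ for all large $j$. These \emph{translation numbers} add under composition, and $\sum_it_i=0$ because $h$ is a bijection.

\begin{theorem}[{\cite[Theorem~5.1]{Brown}}]\label{thm:houghton}
The group $H_n$ has type $\F_{n-1}$ and does not have type $\FP_n$.
\end{theorem}

Houghton groups are known to embed in $V$ (see \cite{BCR}). To make the abelianization finite we adjoin the rotation $\rho(i,j)=(i+1,j)$, which normalizes $H_n$. Put $G_n=H_n\langle\rho\rangle$.

\begin{lemma}\label{lem:Gn}
The group $G_n$ has type $\F_{n-1}$ but not $\FP_n$, embeds in $V$, and has finite abelianization.
\end{lemma}

\begin{proof}
The first claim holds because $H_n$ has finite index in $G_n$.

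For each $g\in G_n$ there are $s\in\Z/n\Z$ and integers $t_i$ and $J\ge 0$ such that
\begin{equation}\label{eq:eventual}
g(i,j)=(i+s,j+t_i)\qquad\text{for all $i$ and all $j\ge J$.}
\end{equation}
Partition $\Can$ into $n$ cones $C(u_i)$, $i\in\Z/n\Z$. Let $g$ act on $\Can$ by $u_i0^\infty\mapsto u_{i+s}0^\infty$ and
\[
u_i0^j1x\mapsto u_{i'}0^{j'}1x,\qquad\text{where }(i',j')=g(i,j).
\]
This is a faithful action. On each cone $C(u_i0^j1)$ the element $g$ is a prefix replacement, and on $C(u_i0^J)$ it is the prefix replacement $u_i0^Jx\mapsto u_{i+s}0^{J+t_i}x$. So $G_n$ embeds in $V$.

The group $G_1$ consists of the finitely supported permutations of $\N$. It is generated by transpositions, which are all conjugate, so its abelianization has order at most $2$. For $n\ge2$ the group $G_n$ is finitely generated, so it suffices to show that each $h\in H_n$ has finite order in $G_n/G_n'$. Every translation number of $\prod_{k=0}^{n-1}\rho^kh\rho^{-k}$ equals $\sum_it_i=0$. So this product is finitely supported, and therefore has finite order. In $G_n/G_n'$ it has the same image as $h^n$.
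\end{proof}

\section{Proof of the Main Theorem and an example}\label{sec:proof}

We regard $G_n$ as a subgroup of $V$ by Lemma~\ref{lem:Gn}.

\begin{theorem}\label{thm:precise}
For every $n\ge1$, the group $V[G_n]'$ is simple, has finite index in $V[G_n]$, and has type $\F_{n-1}$ but not type $\FP_n$. In particular it does not have type $\F_n$. Moreover, it contains a free abelian group of infinite rank.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:simple} and Lemma~\ref{lem:Gn}, the group $V[G_n]'$ is simple, contains $V$, and has finite index in $V[G_n]$. It therefore has the same finiteness properties as $V[G_n]$, which has type $\F_{n-1}$ by Theorem~\ref{thm:positive} and does not have type $\FP_n$ by Theorem~\ref{thm:negative}. Finally, each of the disjoint cones $C(0^j1)$ supports an element of $V$ of infinite order, and these elements form a basis of a free abelian group.
\end{proof}

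This proves the Main Theorem. For $n\ge3$ the groups $V[G_n]'$ are finitely presented, and by Theorem~\ref{thm:alonso} no two of them are quasi-isometric. This proves the Corollary.

\begin{example}[Finitely presented but not $\FP_3$]
For any $G\le V$, Lemma~\ref{lem:labels} shows that summing the images of all labels defines a homomorphism $V[G]\to G/G'$. It kills $V$ and sends $\iota_0(g)$ to the class of $g$, so by the proof of Theorem~\ref{thm:simple} it is the abelianization map of $V[G]$.

Now take $G=G_3$. The translation numbers identify the abelianization of $H_3$ with $\{t\in\Z^3\mid t_0+t_1+t_2=0\}$, on which $\rho$ acts by permuting the coordinates cyclically. So in the notation of \eqref{eq:eventual}, the abelianization map of $G_3$ is
\[
\chi\colon G_3\to(\Z/3\Z)^2,\qquad\chi(g)=(s,\ t_1+2t_2).
\]
Hence the elements $f\in V[G_3]$ with $\sum_{p\in S}\chi(\lambda(f,p))=0$ form a subgroup of index $9$ that is simple, finitely presented, and not of type $\FP_3$.
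\end{example}

\end{document}
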